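\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mb}{\overline{\mathcal{M}}_{0,3}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\up}[1]{\partial^{\uparrow}_{[#1]}}
\newcommand{\dn}[1]{\partial^{\downarrow}_{[#1]}}

\begin{document}

\title{On equivariant quantum Schubert calculus for Kac--Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $\Z^2$-filtration and the ``quantum to classical'' principle of Huang and Li from simple Lie groups to all symmetrizable Kac--Moody groups. The filtration attached to a parabolic subgroup respects the equivariant quantum product if and only if that subgroup is of finite type. As an application we prove an explicit equivariant quantum Pieri rule for every affine partial flag variety of type $A$. The rule is manifestly positive apart from a factor $1/(m!(-\delta)^m)$, where $\delta$ is the null root.
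\end{abstract}

\maketitle

\section{Introduction}

The torus-equivariant quantum cohomology ring of a flag variety $G/P$ has a basis of Schubert classes $\sigma^u$. Equivariant quantum Schubert calculus studies the coefficients in
$$\sigma^u\star\sigma^v=\sum_{w,\bd}N_{u,v}^{w,\bd}\,\sigma^wq^{\bd}.$$
For a complex simple group $G$, Huang and Li \cite{HL} established
\begin{enumerate}
\item a $\Z^2$-filtration on $QH^*_T(G/B)$ for each $P$ with $P/B\cong\PP^1$, whose localized graded ring is $QH^*(P/B)\otimes QH_T^*(G/P)$;
\item a ``quantum to classical'' principle, consisting of vanishing statements and degree-lowering identities for the coefficients;
\item a Pieri rule for the partial flag varieties of type $A$, unifying the rules of Ciocan-Fontanine \cite{CF} and Robinson \cite{Ro}.
\end{enumerate}
Non-equivariant forms of (1) for general $P$, and of (2), are due to Leung and Li \cite{LL1,LL2,Li}. The rule (3) has recently been lifted to equivariant quantum $K$-theory \cite{FGLX,NNS}.

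These results all concern finite-dimensional varieties. For affine flag varieties, Guest and Otofuji \cite{GO} computed with a conjectural quantum product. Mare and Mihalcea \cite{MM} constructed non-equivariant quantum Chevalley operators, which commute only modulo the Novikov monomial of the null coroot. The Pieri rule in the ordinary cohomology of the affine flag variety of type $A$ was conjectured in \cite{LLMS} and proved by Lee \cite{Lee}.

We extend (1) and (2) to all symmetrizable Kac--Moody groups, and (3) to affine type $A$. Invariants are defined by torus localization, as is customary for non-compact targets and as Braverman \cite{Br} did for affine $J$-functions. They are therefore rational functions of the equivariant parameters. In finite type they are the usual polynomials.

Our first main result concerns type $A_{n-1}^{(1)}$, with null root $\delta$ and null coroot $\delta^\vee$. The special classes are indexed by $c[k,p]=s_{k-p+1}\cdots s_{k-1}s_k$, where indices are read modulo $n$ and $p\geq0$ is arbitrary.

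\medskip
\noindent\textbf{Theorem \ref{thmPieri}.} {\itshape The coefficient $N_{c[k,p],u}^{w,\lambda}$ vanishes unless $\lambda$ is the sum of $m\delta^\vee$ and $r$ strictly nested interval coroots around $k$, with $d:=m+r\leq p$. In that case
$$N_{c[k,p],u}^{w,\lambda}=\frac{1}{m!\,(-\delta)^m}\sum_{x,y}\sum_{\Gamma}\xi^{\,p-d-|\Gamma|}(B_\Gamma),$$
where $\Gamma$ runs over the $(k-d)$-strips from $u\tau_\lambda x$ to $w\phi_\lambda y$.}
\medskip

\noindent The notation is explained in section \ref{subsecrule}. Strips are marked chains in the Bruhat order, there are at most $n^2$ pairs $(x,y)$, and each $\xi^j(B)$ is an explicit polynomial in the simple roots with nonnegative coefficients. A comparison formula transfers the rule to all partial flag varieties. The coefficients computed in \cite[Theorem 3.10]{HL} are among those with $m=0$. The terms with $m>0$ have no finite-dimensional counterpart, and we compute them by a further reduction along $\delta^\vee$. For the affine Grassmannian they are the only quantum terms (Theorem \ref{thmGr}). For instance, on the affine flag variety of $SL_2$,
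$$\sigma^{s_1s_0}\star\sigma^{s_0}=(\alpha_0+2\alpha_1)\sigma^{s_1s_0}+3\sigma^{s_0s_1s_0}+q_0\sigma^{s_1}-\frac{q_0q_1}{\delta}.$$

The rule rests on our second main result, which determines the exact range of validity of (1).

\medskip
\noindent\textbf{Theorems \ref{thmfil} and \ref{thmsharp}.} {\itshape Let $G$ be a symmetrizable Kac--Moody group and $P\supset B$ a parabolic subgroup. If $P$ is of finite type, then the $\Z^2$-filtration attached to $G/B\to G/P$ respects the product of $QH_T^*(G/B)$. After localization and completion, the graded ring is $QH^*(P/B)\otimes QH^*_T(G/P)$. If $P$ is not of finite type, then the filtration does not respect the product.}
\medskip

\noindent The case $P/B\cong\PP^1$ shows that (2) holds unchanged for Kac--Moody groups (Theorem \ref{thmQC}). The proof in \cite{HL} uses the quantum Chevalley formula and positivity, neither of which carries over as stated. We push forward between moduli spaces of stable maps instead. This follows Woodward's proof of the comparison formula \cite{Wo} and is close in spirit to the product formulas of Hyvrier \cite{Hy} and Richmond \cite{Ri}. We do not treat $K$-theory or general Littlewood--Richardson rules.

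Section 2 defines the product and proves the results in general type. Section 3 states and proves the Pieri rule, and then specializes it to affine Grassmannians.

\section{A $\Z^2$-filtration in Kac--Moody type and its consequences}

\subsection{Preliminaries}

Our references are \cite{Kac,Ku1}. Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$ $(i\in I)$, fundamental weights $\chi_i$, roots $R=R^+\sqcup R^-$, Weyl group $W$ and maximal torus $T$. Let $K$ be the fraction field of $H_T^*(\mathrm{pt},\mathbb Q)$. For $\lambda=\sum d_i\alpha_i^\vee$ in the coroot lattice $Q^\vee$, put $|\lambda|=\sum d_i$, and call $\lambda$ effective if all $d_i\geq0$. Fix a nondegenerate invariant form on $\mathrm{Lie}(T)$ with $(\alpha_i^\vee,\alpha_i^\vee)>0$.

A subset $\Delta_P\subset I$ determines $P$, $R_P$, $W_P$, $Q_P^\vee$ and the set $W^P$ of minimal coset representatives. We write $w=w^Pw_P$ with $w^P\in W^P$ and $w_P\in W_P$, and we write $\lambda_P$ for the class of $\lambda$ in $Q^\vee/Q_P^\vee$. Except in Theorem \ref{thmsharp}, $P$ is \emph{of finite type}, that is, $W_P$ is finite. Then $L$ denotes its Levi subgroup, $\omega_P$ the longest element of $W_P$, and $2\rho_P$ the sum of the roots in $R_P^+$.

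Let $G/P$ be Kashiwara's thick flag scheme \cite{Kas,KT}. It is separated, and $\mathfrak g$ acts on it by vector fields. The pro-unipotent group $U^-$ of the negative roots acts with orbits $U^-wP/P$ of codimension $\ell(w)$, for $w\in W^P$. The scheme is covered by the affine open sets $O_w=wU^-P/P$, and $O_w$ is $T$-equivariantly the product of the root spaces $\mathfrak g_\beta$ with $\beta\in w(R^-\setminus R_P)$. A character $\chi$ of $P$ gives a line bundle $\mathcal L_\chi$ of weight $-w\chi$ at $w$. A curve has degree $\bd\in Q^\vee/Q_P^\vee$ if each $\mathcal L_\chi$ has degree $\pr\chi\bd$ on it.

Let $H$ be the ring of all functions $W\to K$, and $H_P$ the subring of right $W_P$-invariant functions. We regard the class $\sigma^w$ of the closure of $U^-wB/B$ as an element of $H$ by restricting it to the fixed points. By triangularity, $H_P=\prod_{w\in W^P}K\sigma^w$. Put
$$x_\chi(w)=-w\chi,\qquad(\partial_if)(w)=\frac{f(ws_i)-f(w)}{w\alpha_i}.$$
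Then $\sigma^{s_i}=\chi_i+x_{\chi_i}$. Moreover $\partial_i\sigma^w$ is $\sigma^{ws_i}$ if $ws_i<w$, and $0$ otherwise. A product $\partial_{i_1}\cdots\partial_{i_l}$ is zero unless the word is reduced, in which case it depends only on $v=s_{i_1}\cdots s_{i_l}$ and is denoted $\partial_v$. The $\partial_v$ are linearly independent over $H$, and as operators
\begin{equation}\label{Leibniz}
\partial_ix_\chi=x_{s_i\chi}\partial_i+\pr\chi{\alpha_i^\vee}.
\end{equation}

All geometry will take place on finite-dimensional approximations. Let $\Omega=\Omega W_P$ be a finite lower Bruhat ideal of $W$. The union of the $O_w$ with $w\in\Omega$ is $U^-$-stable. Let $U_N^-$ be the normal subgroup of $U^-$ given by the roots of height at most $-N$. For large $N$ it acts freely on each of these charts, and the quotient is obtained by discarding its root spaces. The quotients glue to a smooth $T$-scheme $Y_P$ of finite type (compare \cite[\S6]{Ku2}). For $\chi$ dominant with stabilizer $W_P$, the $O_w$ are nonvanishing loci of sections of $\mathcal L_\chi$. So $\mathcal L_\chi$ is ample on their union, and $Y_P$ is quasi-projective for large $N$ by \cite[Tag 09MT]{St}. The Schubert varieties descend to $Y_P$. The projection descends to a $P/B$-bundle $\pi:Y_B\to Y_P$ associated to an $L$-torsor.

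\begin{lemma}\label{lemY}
\begin{enumerate}
\item For every $f:\PP^1\to Y_P$, the bundle $f^*TY_P$ is globally generated.
\item Every irreducible complete $T$-stable curve in $Y_P$ is the closure of an orbit of a real root subgroup. It joins fixed points $v$ and $vs_\gamma$, for a real root $\gamma\in R^+\setminus R_P$, and has degree $\gamma^\vee+Q_P^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $H^1(\PP^1,\mathcal O)=0$, every $U_N^-$-torsor on $\PP^1$ is trivial, so $f$ lifts to $G/P$. Along the lift, the vector fields from $\mathfrak g$ give sections of $f^*TY_P$. They generate it, because $wU^-w^{-1}$ is transitive on $O_w$.

(2) Such a curve is an orbit closure joining two fixed points. In the chart at one of them its nonzero coordinates have weights in a ray, and in the chart at the other they have weights in the opposite ray. So at one end, say $v$, these weights are positive roots. Positive roots in $vR^-$ are real, hence there is only one such coordinate.
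\end{proof}

By (1), the stack $\Mb(Y_P,\bd)$ is smooth of the expected dimension, maps with irreducible domain are dense in it, and $\ev_3$ is smooth \cite{FP}. By (2), its $T$-fixed locus is proper. We can therefore push forward along $\ev_3$ by the localization formula \cite{GP}.

\begin{defn}
For $f,g\in H_P$ put $f\star g=\sum_\bd q^\bd\,f\star_\bd g\in H_P[[q]]$, where
$$(f\star_\bd g)(w)=\ev_{3*}(\ev_1^*f\cdot\ev_2^*g)(w)=\sum_Z f(\ev_1Z)\,g(\ev_2Z)\int_Z\frac1{e_T(\mathcal N_Z)}.$$
Here $Z$ runs over the fixed components of $\ev_3^{-1}(w)\subset\Mb(Y_P,\bd)$, the normal bundle $\mathcal N_Z$ is taken in this fiber, and $\Omega,N$ are large. The resulting ring is $QH_T^*(G/P)$.
\end{defn}

This does not depend on the choices. Increasing $N$ by one replaces $Y_P$ by a torsor under a vector group. Pointed genus zero maps lift uniquely to it, also in families, so $\ev_3^{-1}(w)$ is unchanged. Increasing $\Omega$ gives an open embedding of these fibers. As $P$ is of finite type, only finitely many curves of bounded degree as in Lemma \ref{lemY}(2) pass through a fixed point. So the fixed locus stabilizes.

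In particular, each value of $f\star_\bd g$ involves finitely many values of $f$ and $g$, and each identity between such values can be checked on a single $Y_P$. The standard proofs of the unit, divisor and associativity axioms use only proper push-forward and Gysin pull-back. They thus apply to integrals defined by localization. Hence $\star$ is commutative and associative with unit $1$. For $P=B$, the divisor axiom gives operators $D_\lambda$ with $D_\lambda(1)=0$ and
\begin{equation}\label{divisor}
x_\chi\star f=x_\chi f+\sum_{\lambda\neq0}\pr\chi\lambda\,q^\lambda D_\lambda f.
\end{equation}
We have $c_1(Y_B)\cdot\lambda=2|\lambda|$, because the weight of $\det TY_B$ at $w$ is $-2w\sum_i\chi_i$ up to a constant. So $N_{u,v}^{w,\lambda}\in K$ is homogeneous of degree $\ell(u)+\ell(v)-\ell(w)-2|\lambda|$. In finite type $Y_P=G/P$ for large $\Omega$ and $N$, and we recover the usual structure coefficients.

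\subsection{Main results}

Put
$$\deg_P(w,\lambda)=\ell(w_P)+\pr{2\rho_P}\lambda.$$
For homogeneous $h\in K$, give the monomial $h\sigma^wq^\lambda$ the bidegree
$$\big(\deg_P(w,\lambda),\ \deg h+\ell(w)+2|\lambda|-\deg_P(w,\lambda)\big)\in\Z^2.$$
The lexicographic order defines a filtration, which for $P/B\cong\PP^1$ is that of \cite{HL}. The product preserves the sum of the two components, so only the first needs to be controlled.

Each $\bd\in Q^\vee/Q_P^\vee$ has a unique lift $\nu_\bd\in Q^\vee$ with $\pr\alpha{\nu_\bd}\in\{0,-1\}$ for all $\alpha\in R_P^+$. This is \cite[Lemma 1]{Wo}, which involves only $L$. Put $\omega_\bd=\omega_P\omega_{P'}$, where $\Delta_{P'}=\{j\in\Delta_P\mid\pr{\alpha_j}{\nu_\bd}=0\}$. Write $\bar N$ for the structure coefficients of the non-equivariant ring $QH^*(P/B)$.

\begin{thm}\label{thmfil}
Let $P$ be of finite type, $u,v,w\in W$ and $\lambda\in Q^\vee$.
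\begin{enumerate}
\item $N_{u,v}^{w,\lambda}=0$ unless $\deg_P(w,\lambda)\leq\ell(u_P)+\ell(v_P)$. Thus the filtration respects the product.
\item If equality holds, then with $\bd=\lambda_P$ and $y=\omega_\bd^{-1}w_P$,
$$N_{u,v}^{w,\lambda}=N_{u^P,v^P}^{w^P,\bd}\cdot\bar N_{u_P,v_P}^{\,y,\ \lambda-y^{-1}\nu_\bd}.$$
\item Let $\circ$ be the graded product, which retains only the terms in {\rm(2)}, and invert the $q_j$ with $j\in\Delta_P$. Then
$$\Psi:\ \sigma^yq^\mu\otimes\sigma^xq^\bd\longmapsto\sigma^{x\omega_\bd y}q^{y^{-1}\nu_\bd+\mu}$$
is an isomorphism from $QH^*(P/B)[q_j^{-1}]\,\widehat\otimes\,QH_T^*(G/P)$ onto the resulting ring. On both sides we allow all formal sums that involve finitely many monomials in $q$ over each $\bd$.
\end{enumerate}
\end{thm}

For $u,v,w\in W^P$, part (2) gives the Peterson--Woodward comparison formula
\begin{equation}\label{PW}
N_{u,v}^{w,\bd}=N_{u,v}^{w\omega_\bd,\,\nu_\bd}.
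\end{equation}
Let $\mathrm{sgn}_j(w)$ be $1$ if $ws_j<w$ and $0$ otherwise. Let $M^v_\lambda$ be the operator $f\mapsto\sigma^v\star_\lambda f$.

\begin{thm}\label{thmQC}
Let $j\in I$. Then $N_{u,v}^{w,\lambda}=0$ unless
$$\mathrm{sgn}_j(w)+\pr{\alpha_j}\lambda\leq\mathrm{sgn}_j(u)+\mathrm{sgn}_j(v).$$
Among the quadruples for which equality holds, $N_{u,v}^{w,\lambda}$ depends only on the classes of $u,v,w$ in $W/\langle s_j\rangle$ and of $\lambda$ in $Q^\vee/\Z\alpha_j^\vee$. In particular, with $a=\pr{\alpha_j}\lambda$:
\begin{enumerate}
\item If $vs_j>v$, then $M_\lambda^v=0$ for $a\geq2$, $M^v_\lambda=\partial_jM^v_{\lambda-\alpha_j^\vee}\partial_j$ for $a=1$, and $M_\lambda^v\partial_j=\partial_jM^v_\lambda$ for $a=0$.
\item If $vs_j<v$, then $M^v_\lambda=0$ for $a\geq3$, and $M_\lambda^v=M^{vs_j}_{\lambda-\alpha_j^\vee}\partial_j$ for $a=2$.
\end{enumerate}
\end{thm}

When $P$ is not of finite type, $2\rho_P$ is undefined. Any substitute must take the value $2$ on $\alpha_j^\vee$ for $j\in\Delta_P$, since this is the degree of $q_j$ on the fiber. The next theorem shows that Theorem \ref{thmfil}(1) fails for every such substitute.

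\begin{thm}\label{thmsharp}
If $P$ is not of finite type, there are $i\in\Delta_P$, $u\in W_P$ and $\mu\in Q_P^\vee$ with $N_{s_i,u}^{1,\mu}\neq0$ and $2|\mu|>\ell(s_i)+\ell(u)$.
\end{thm}

\subsection{Proof of theorems}

\subsubsection{Preliminary propositions}

Let $H_a=\prod_{\ell(w_P)\leq a}K\sigma^w$. Note that $\pi_*=\partial_{\omega_P}$.

\begin{lemma}\label{lemLH}
We have $H_a=\bigoplus H_P\,\sigma^y$, summed over $y\in W_P$ with $\ell(y)\leq a$, and $\sigma^w\equiv\sigma^{w^P}\sigma^{w_P}$ modulo $H_{\ell(w_P)-1}$. A function $f$ lies in $H_a$ if and only if $\pi_*(\sigma^{\omega_Py}f)=0$ for all $y\in W_P$ with $\ell(y)>a$. In that case $\pi_*(\sigma^{\omega_Py}f)=\partial_yf$ for $\ell(y)=a$.
\end{lemma}

\begin{proof}
The space $H_a$ is the common kernel of the $H_P$-linear operators $\partial_y$ with $y\in W_P$ and $\ell(y)>a$. Any $f\in H_a$ is congruent modulo $H_{a-1}$ to $\sum_{\ell(y)=a}(\partial_yf)\sigma^y$, and these $\partial_yf$ lie in $H_P$. This proves the first sentence. The rest follows because $\pi_*(\sigma^{\omega_Py}\sigma^{y'})$ vanishes by degree if $\ell(y')<\ell(y)$, and equals $\delta_{y,y'}$ by Poincar\'e duality on $P/B$ if $\ell(y')=\ell(y)$.
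\end{proof}

\begin{prop}\label{proppush}
Let $y_1,y_2,y_3\in W_P$ and $\lambda\in Q^\vee$, and put $\bd=\lambda_P$. Suppose $e:=\ell(y_1)+\ell(y_2)-\deg_P(y_3,\lambda)\leq0$. There is a number $\kappa=\kappa(y_1,y_2,y_3,\lambda)$ such that for all $f,g\in H_P$,
\begin{equation}\label{push}
\pi_*\Big(\sigma^{\omega_Py_3}\cdot\big(f\sigma^{y_1}\star_\lambda g\sigma^{y_2}\big)\Big)=\kappa\cdot f\star_\bd g.
\end{equation}
If $e<0$, then $\kappa=0$. If $e=0$, then:
\begin{enumerate}
\item[(a)] for $\bd=0$ we have $\kappa=\bar N_{y_1,y_2}^{y_3,\lambda}$;
\item[(b)] for $y_1=y_2=1$ we have $\kappa=1$ if $(y_3,\lambda)=(\omega_\bd,\nu_\bd)$, and $\kappa=0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\bd$ is effective. Since $\pi$ is projective, it induces a proper morphism of smooth stacks
$$\Pi_\lambda:\Mb(Y_B,\lambda)\to\Mb(Y_P,\bd),$$
of relative dimension $\ell(\omega_P)+\pr{2\rho_P}\lambda$. By the projection formula, the left side of \eqref{push} is $\ev_{3*}(\Theta\cdot\ev_1^*f\cdot\ev_2^*g)$, where
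$$\Theta=\Pi_{\lambda*}\big(\ev_1^*\sigma^{y_1}\cdot\ev_2^*\sigma^{y_2}\cdot\ev_3^*\sigma^{\omega_Py_3}\big)\in H_T^{2e}\big(\Mb(Y_P,\bd)\big).$$
This class is defined without localization. Hence it vanishes if $e<0$ and is locally constant if $e=0$.

Let $e=0$. In a given component of $\Mb(Y_P,\bd)$ choose a very general map $\varphi:(\PP^1;0,1,\infty)\to Y_P$, and let $E=\varphi^*Y_B$. By generic smoothness, each of the countably many morphisms $\Pi_{\lambda'}$ with $\lambda'_P=\bd$ is smooth over $\varphi$, and maps with irreducible domain are dense in its fiber. For a section $s$ of $E$, let $\mathcal N_s=s^*T_\pi$ be its normal bundle. Smoothness says that $H^0(s^*TY_B)\to H^0(\varphi^*TY_P)$ is onto. As $H^1(s^*TY_B)=0$, we get
\begin{equation}\label{H1}
H^1(\mathcal N_s)=0\quad\text{for every section }s.
\end{equation}

By Grothendieck's theorem, the $L$-torsor defining $E$ reduces to $T$. Using $W_P$, choose the reduction so that its degree $\nu$ satisfies $\pr\alpha\nu\leq0$ for $\alpha\in R_P^+$. The corresponding section has $\mathcal N_s=\bigoplus_{\alpha\in R_P^+}\mathcal O(\pr\alpha\nu)$, so $\nu=\nu_\bd$ by \eqref{H1}. Thus $E$ depends only on $\bd$.

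The fiber $\Pi_\lambda^{-1}(\varphi)$ is the space of stable sections of $E$ of degree $\lambda$, with marked points over $0,1,\infty$. The value $\kappa$ of $\Theta$ is the integral over this space of three Schubert classes pulled back from $P/B$. It is therefore independent of the component and of $\Omega,N$. This proves \eqref{push}. If $\bd=0$, the fiber is $\Mb(P/B,\lambda)$, which gives (a).

For (b), suppose $\kappa\neq0$. Then $\ev_3$ is generically finite on some component of the fiber, so some section of degree $\lambda$ has $H^0(\mathcal N_s(-1))=0$. For $j\in\Delta_P$, the line bundle $\mathcal L_{\alpha_j}$ is a subbundle of $T_\pi$, whence $\pr{\alpha_j}\lambda\leq0$. For the highest root $\theta$ of a component of $R_P$, the line bundle $\mathcal L_\theta$ is a quotient of $T_\pi$, whence $\pr\theta\lambda\geq-1$ by \eqref{H1}. Therefore $\lambda=\nu_\bd$.

A section of degree $\nu_\bd$ is a Borel reduction whose positive root bundles have degree $0$ or $1$. It splits, so its extension to $P'\cap L$ is the Harder--Narasimhan reduction, which is unique. The sections of degree $\nu_\bd$ are thus the constant sections of the corresponding trivial $P'/B$-bundle. The map $\ev_3$ identifies their space with a translate of $P'/B\subset P/B$. The integral of $\sigma^{\omega_Py_3}$ over it is $1$ if $\omega_Py_3=\omega_{P'}$, and $0$ otherwise.
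\end{proof}

\subsubsection{Proof of Theorem \ref{thmfil}}

Lemma \ref{lemLH} and Proposition \ref{proppush} give $H_a\star_\lambda H_b\subset H_{a+b-\pr{2\rho_P}\lambda}$, which is (1). Hence $\circ$ is associative. In the case of equality they also give
$$N_{u,v}^{w,\lambda}=\kappa(u_P,v_P,w_P,\lambda)\,N_{u^P,v^P}^{w^P,\lambda_P}.$$
Let $x,x'\in W^P$ and $y,y'\in W_P$, and put $S_\bd=\sigma^{\omega_\bd}q^{\nu_\bd}$. By (a) and the unit axiom, $\sigma^x\circ\sigma^y=\sigma^{xy}$, and $\sigma^y\circ\sigma^{y'}$ is the product in $QH^*(P/B)$. By (b),
$$\sigma^x\circ\sigma^{x'}=\sum_{x'',\bd}N_{x,x'}^{x'',\bd}\,\sigma^{x''}\circ S_\bd.$$
The Seidel product formula in $QH^*(P/B)$ \cite{CMP} states that $\sigma^{\omega_\bd}\star\sigma^y=q^{y^{-1}\nu_\bd-\nu_\bd}\sigma^{\omega_\bd y}$. Consequently
$$\Psi(\sigma^yq^\mu\otimes\sigma^xq^\bd)=\sigma^x\circ S_\bd\circ\sigma^yq^\mu.$$
The same formula gives $S_\bd\circ S_{\bd'}=S_{\bd+\bd'}$. Indeed, the elements $\omega_\bd t_{\nu_\bd}$ form a subgroup of $W_P\ltimes Q^\vee$, namely the stabilizer of the set of positive affine roots of $L$. So $\Psi$ is multiplicative, and it is a bijection on basis elements. This proves (3), and (2) follows by comparing coefficients. \qed

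\subsubsection{Proof of Theorem \ref{thmQC}}

Take $\Delta_P=\{j\}$. The ring $QH^*(\PP^1)[q^{-1}]$ has one basis element in each degree, and the product of two basis elements is again one. So the factor $\bar N$ in Theorem \ref{thmfil}(2) is $1$. This proves the first two assertions, and with them the vanishing statements in (1) and (2).

For the three identities, compare the coefficients of $\sigma^w$ in the images of $\sigma^u$. In each case both sides vanish unless $us_j<u$ and $ws_j>w$. The identities then read
$$N_{v,u}^{w,\lambda}=N_{v,us_j}^{ws_j,\lambda-\alpha_j^\vee},\qquad N_{v,us_j}^{w,\lambda}=N_{v,u}^{ws_j,\lambda},\qquad N_{v,u}^{w,\lambda}=N_{vs_j,us_j}^{w,\lambda-\alpha_j^\vee},$$
and each is an instance of the second assertion. \qed

\subsubsection{Proof of Theorem \ref{thmsharp}}

Let $J$ be a connected component of $\Delta_P$ that is not of finite type. The operators \eqref{divisor} commute. Taking the coefficient of $q^\mu$, for $\mu\neq0$, gives
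\begin{equation}\label{comm}
[D_\mu,x_\chi]=\sum_{\lambda+\lambda'=\mu,\ \lambda,\lambda'\neq0}\pr\chi\lambda\,D_\lambda D_{\lambda'}\qquad\text{whenever }\pr\chi\mu=0.
\end{equation}

As in \cite{MM,HP}, we single out the positive real roots $\gamma$ with $\ell(s_\gamma)=2|\gamma^\vee|-1$, and call them \emph{quantum}. If $\gamma\neq\alpha_j$ is a positive real root with $a=\pr{\alpha_j}{\gamma^\vee}>0$, then $\ell(s_\gamma)=\ell(s_{s_j\gamma})+2$ and $|\gamma^\vee|=|s_j\gamma^\vee|+a$. By induction $\ell(s_\gamma)\leq2|\gamma^\vee|-1$, and $\gamma$ is quantum if and only if $a=1$ and $s_j\gamma$ is quantum. Put $D^\circ_\lambda=\partial_{s_\gamma}$ if $\lambda=\gamma^\vee$ with $\gamma$ quantum, and $D_\lambda^\circ=0$ otherwise.

\smallskip
\emph{Step 1: there are $j\in J$ and a quantum root $\gamma$ supported on $J$ with $\pr{\alpha_j}{\gamma^\vee}\leq-2$ and $(\gamma^\vee,\gamma^\vee)\leq(\alpha_j^\vee,\alpha_j^\vee)$.}

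Start with a simple root $\gamma$ in $J$ whose coroot is shortest. By \cite[Theorem 4.3]{Kac}, every positive real coroot supported on $J$ pairs negatively with some $\alpha_j$, $j\in J$. If some pairing is at most $-2$, we are done. Otherwise replace $\gamma$ by the quantum root $s_j\gamma$, and repeat.

Suppose this never stops. All pairings with the $\alpha_j$, $j\in J$, lie in $\{-1,0,1,2\}$, so two of the coroots obtained have the same pairings. Their difference $\zeta$ is nonzero, effective and annihilated by these $\alpha_j$. By connectedness its support is $J$. Then every coroot obtained satisfies $\gamma^\vee\leq\zeta$. Indeed, if this holds and $\pr{\alpha_j}{\gamma^\vee}=-1$, then $\pr{\alpha_j}{\zeta-\gamma^\vee}>0$, so $\alpha_j^\vee$ occurs in $\zeta-\gamma^\vee$. An infinite increasing sequence cannot be bounded, which is a contradiction.

\smallskip
\emph{Step 2: $D_\lambda\neq D^\circ_\lambda$ for some $\lambda$ supported on $J$.}

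Suppose not, and let $\mu=\alpha_j^\vee+\gamma^\vee$ with $j,\gamma$ as in Step 1. Then $(\mu,\mu)\leq0$, so $D_\mu=D_\mu^\circ=0$. Choose $\chi$ with $\pr\chi\mu=0$ and $\pr\chi{\alpha_j^\vee}>0$. By \eqref{comm},
$$\sum\pr\chi{\beta^\vee}\,\partial_{s_\beta}\partial_{s_{\beta'}}=0,$$
summed over quantum roots with $\beta^\vee+\beta'^\vee=\mu$. For such a pair, $b=-\pr{\beta'}{\beta^\vee}$ is at least $1$ because $(\mu,\mu)\leq0$, and
$$s_\beta s_{\beta'}\chi-\chi=\pr\chi{\beta^\vee}\big(\beta'+(b-1)\beta\big).$$
So the sign of $\pr\chi{\beta^\vee}$ is determined by the element $s_\beta s_{\beta'}$, and no cancellation occurs in the sum. The term $\pr\chi{\alpha_j^\vee}\partial_j\partial_{s_\gamma}$ is nonzero since $s_\gamma\alpha_j>0$. This is a contradiction.

\smallskip
\emph{Step 3: conclusion.}

Take $\mu$ minimal among the degrees in Step 2. Apply Theorem \ref{thmQC} to $M^{s_i}_\lambda=\pr{\chi_i}\lambda D_\lambda$. It gives $D_{\alpha_j^\vee}=\partial_j$ and $D_{m\alpha_j^\vee}=0$ for $m\geq2$. For $\lambda\notin\Z\alpha_j^\vee$ we may take $i\neq j$. Then $D_\lambda=0$ if $\pr{\alpha_j}\lambda\geq2$, and $D_\lambda=\partial_jD_{\lambda-\alpha_j^\vee}\partial_j$ if $\pr{\alpha_j}\lambda=1$. The $D_\lambda^\circ$ obey the same relations. By minimality, $\pr{\alpha_j}\mu\leq0$ for all $j$. Hence $D^\circ_\mu=0$ and $D_\mu\neq0$. Also by minimality, the right side of \eqref{comm} is a $\mathbb Q$-linear combination of operators $\partial_v$ with $v\in W_P$ and $\ell(v)=2|\mu|-2$.

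By Lemma \ref{lemY}(2), $(D_\mu f)(w)$ depends only on the values $f(wv)$ with $v$ in a fixed finite set. So $D_\mu=\sum f_v\partial_v$, a finite sum with $f_v\in H$. Take $u$ of maximal length with $f_u\neq0$. Since $D_\mu(1)=0$, we have $u\neq1$.

There is a $\chi$ with $\pr\chi\mu=0$ and $u\chi\neq\chi$. Otherwise $u$ would be a nontrivial isometry fixing $\mu^\perp$ pointwise, so $u\mu=-\mu$. But $u\mu-\mu$ is effective, as $\mu$ is antidominant.

By \eqref{Leibniz}, the coefficient of $\partial_u$ on the left side of \eqref{comm} is $f_u\,x_{u\chi-\chi}$. It is nonzero, because $x_{u\chi-\chi}$ vanishes nowhere. Comparing with the right side, it is a nonzero constant, $u\in W_P$, and $\ell(u)=2|\mu|-2$. In particular $f_u(1)\neq0$. For $i$ in the support of $\mu$ we obtain
$$N_{s_i,u}^{1,\mu}=\pr{\chi_i}\mu\,(D_\mu\sigma^u)(1)=\pr{\chi_i}\mu f_u(1)\neq0.$$
This proves the theorem. \qed

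\section{Application: an equivariant quantum Pieri rule in affine type $A$}

From now on $\mathfrak g$ is of type $A_{n-1}^{(1)}$ with $n\geq2$. Indices of $\alpha_i$, $s_i$, $\partial_i$ and all congruences are taken modulo $n$. Let $\delta$ and $\delta^\vee$ be the sums of the simple roots and of the simple coroots. We realize $W$ as the affine symmetric group acting on $\Z$. For $a<b$ with $a\not\equiv b$, the reflection $(a,b)$ exchanges $a+in$ and $b+in$ for all $i$, and $s_i=(i,i+1)$. Put
$$s_{[h,l]}=s_hs_{h+1}\cdots s_l,\quad\alpha^\vee_{[h,l]}=\alpha_h^\vee+\cdots+\alpha_l^\vee,\quad\up{h,l}=\partial_h\cdots\partial_l,\quad\dn{h,l}=\partial_l\cdots\partial_h,$$
with empty products for $l=h-1$. For $k\in\Z$ and $p\geq0$ let $c[k,p]=s_{[k-p+1,k]}$. For $p\geq1$ its only right descent is $s_k$.

\subsection{The rule}\label{subsecrule}

\begin{defn}
A \emph{$k$-strip} $\Gamma$ of size $|\Gamma|=e\geq0$ from $u$ to $w$ is a sequence of pairs of integers $a_i<b_i$ with $a_i\not\equiv b_i$ $(1\leq i\leq e)$ and $a_1>\cdots>a_e$, subject to the following condition. The elements $u_0=u$ and $u_i=(a_i,b_i)u_{i-1}$ satisfy
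$$\ell(u_i)=\ell(u)+i,\qquad u_{i-1}^{-1}(a_i)\leq k<u_{i-1}^{-1}(b_i),\qquad u_e=w.$$
With $a_0=+\infty$ and $a_{e+1}=-\infty$, we put
$$B_\Gamma=\bigcup_{i=0}^e\{a\in\Z\mid a_{i+1}<a<a_i,\ u_i^{-1}(a)\leq k\}.$$
\end{defn}

Up to conventions, these are the strong strips of \cite{LLMS}.

Let $B\subset\Z$ be bounded above and contain all sufficiently negative integers. It can be listed uniquely as $\cdots<\beta_{c-1}<\beta_c$ with $\beta_i=i$ for $i\ll0$. We call $c$ its \emph{charge}, and put
$$\xi^p(B)=\sum_{i_1<\cdots<i_p\leq c}\ \prod_{j=1}^p\big(\alpha_{i_j-j+1}+\alpha_{i_j-j+2}+\cdots+\alpha_{\beta_{i_j}-1}\big),$$
with $\xi^0=1$ and $\xi^p=0$ for $p<0$. The sum is finite, since the first factor is zero unless $\beta_{i_1}>i_1$.

\begin{defn}
A \emph{$k$-Pieri degree} is an element
$$\lambda=m\delta^\vee+\sum_{j=1}^r\alpha^\vee_{[h_j,l_j]},\qquad h_1<\cdots<h_r\leq k\leq l_r<\cdots<l_1\leq h_1+n-2,$$
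with $m,r\geq0$. These data are determined by $\lambda$ and $k$. We associate to them the words
$$\tau_\lambda=s_{[h_r,l_r]}\cdots s_{[h_1,l_1]},\qquad\phi_\lambda=s_{[h_r,l_r-1]}\cdots s_{[h_1,l_1-1]}.$$
For $m\geq1$, let $\mathcal C_m$ consist of the $n$ words $s_{[i,\,i+m(n-1)-1]}$, $i\in\Z/n\Z$. Let $\mathcal C_0$ consist of the empty word. We write $|x|$ for the number of letters of a word $x$.
\end{defn}

\begin{thm}\label{thmPieri}
Let $u,w\in W$. Then $N_{c[k,p],u}^{w,\lambda}=0$ unless $\lambda$ is a $k$-Pieri degree with $d:=m+r\leq p$. In that case
$$N_{c[k,p],u}^{w,\lambda}=\frac1{m!\,(-\delta)^m}\sum_{x,y}\sum_\Gamma\xi^{\,p-d-|\Gamma|}(B_\Gamma).$$
The first sum is over those $x,y\in\mathcal C_m$ for which
$$\ell(u\tau_\lambda x)=\ell(u)-|\tau_\lambda x|\quad\text{and}\quad\ell(w\phi_\lambda y)=\ell(w)+|\phi_\lambda y|.$$
The second is over the $(k-d)$-strips from $u\tau_\lambda x$ to $w\phi_\lambda y$.
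\end{thm}

\begin{remark}
Every proper parabolic subgroup is of finite type here. So \eqref{PW} gives the rule for each partial flag variety, on replacing $(w,\lambda)$ by $(w\omega_\bd,\nu_\bd)$. A curve whose degree does not involve $\alpha_0^\vee$ lies in a fiber of the projection to the affine Grassmannian. Hence for such degrees, and for $c[k,p],u,w\in S_n$, we recover the Pieri coefficients of the finite flag variety. In that case $\tau_\lambda$ and $\phi_\lambda$ are the permutations used in \cite{CF,HL}.
\end{remark}

\begin{example}
Let $n=2$, $k=0$, $p=2$ and $u=s_0$. The empty strip contributes $0$. The strips of size one are $(1,2)$ and $(-1,0)$. Both end at $s_1s_0$, with $B_\Gamma=\Z_{\leq-2}\cup\{0\}$ and $\Z_{\leq-2}\cup\{1\}$, so they contribute $\alpha_1$ and $\alpha_0+\alpha_1$. There are three strips of size two, all ending at $s_0s_1s_0$. The degrees $\alpha_0^\vee$ and $\delta^\vee$ contribute $q_0\sigma^{s_1}$ and $-q_0q_1/\delta$. This is the product displayed in the introduction.
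\end{example}

\subsection{Proof of the rule}

We first treat degree zero. We then remove the intervals from $\lambda$ by Theorem \ref{thmQC}, and finally remove the copies of $\delta^\vee$.

\subsubsection{The equivariant Pieri rule}

\begin{prop}\label{propclassical}
We have $N_{c[k,p],u}^{w,0}=\sum_\Gamma\xi^{p-|\Gamma|}(B_\Gamma)$, summed over the $k$-strips from $u$ to $w$.
\end{prop}

The terms with $|\Gamma|=p$ give Lee's rule \cite{Lee}, and the finite case is Robinson's \cite{Ro}. Our method is to check compatibility with the left Weyl group action on two adjacent values. It is used in finite type in \cite{FGLX}.

\begin{proof}
Adjoin a variable $z_0$ to $K$, define $z_a$ by $z_{a+1}-z_a=\alpha_a$, and let $W$ act by $wz_a=z_{w(a)}$. Write $[\,\cdot\,]$ for the indicator of a condition. For $B$ of charge $c$,
\begin{equation}\label{genfun}
\prod_{a\in\Z}z_a^{[a\in B]-[a\leq c]}=\sum_{p\geq0}\frac{\xi^p(B)}{z_cz_{c-1}\cdots z_{c-p+1}}.
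\end{equation}
This follows by adding the elements of $B$ in increasing order, using $z_{\beta_c}=z_{c-p}+(z_{\beta_c}-z_{c-p})$.

Let $E_k(v)$ be the left side of \eqref{genfun} for $B=v(\Z_{\leq k})$, which has charge $k$. Then $E_k(1)=1$, $\partial_kE_k=E_{k-1}/z_k$, and $\partial_jE_k=0$ for $j\not\equiv k$. A function is determined by its value at $1$ and its images under the $\partial_j$. So by induction on $p$,
\begin{equation}\label{Ek}
E_k=\sum_{p\geq0}\frac{\sigma^{c[k,p]}}{z_k\cdots z_{k-p+1}}.
\end{equation}

Define operators on the Schubert basis as follows. Let $\epsilon_a\sigma^v=[v^{-1}(a)\leq k]\,\sigma^v$. Let $T_{ab}\sigma^v=\sigma^{(a,b)v}$ if $(a,b)v$ covers $v$, and $0$ otherwise; in particular $T_{ab}=0$ for $a\equiv b$. We use the standard property of covers \cite{LLMS}:
\begin{equation}\label{cover}
T_{ab}\sigma^v\neq0\ \Longrightarrow\ \text{no $e$ with $a<e<b$ has }v^{-1}(a)<v^{-1}(e)<v^{-1}(b).
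\end{equation}
Put
$$\Lambda_a=z_a^{\epsilon_a}+\sum_{b>a}T_{ab}\,\epsilon_a(1-\epsilon_b),\qquad\Lambda=\prod_{a\in\Z}z_a^{-[a\leq k]}\Lambda_a,$$
with $a$ increasing from left to right. By \eqref{cover}, almost all factors act as the identity on classes of bounded length. The coefficient of $\sigma^w$ in $\Lambda\sigma^u$ is $\sum_\Gamma\prod_az_a^{[a\in B_\Gamma]-[a\leq k]}$.

We will show that $\Lambda$ is multiplication by $E_k$. This implies the proposition. Indeed, the coefficient above is then homogeneous of degree $\ell(u)-\ell(w)$. Its terms cannot cancel, so each $B_\Gamma$ has charge $k-|\Gamma|$. It remains only to compare \eqref{genfun} with \eqref{Ek}.

Fix $j\in\Z$ and $s=s_j$, and define $(s^Lf)(v)=s(f(sv))$. Let $A\sigma^v=\sigma^{sv}$ if $sv<v$, and $0$ otherwise. Billey's subword formula \cite[\S11.1]{Ku1} gives $s^L\sigma^v=(1-\alpha_jA)\sigma^v$. So an operator $F$ commutes with $s^L$ if and only if
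$$\mathcal G(F):=\frac{F-s(F)}{\alpha_j}+A\,s(F)-FA$$
vanishes, where $s(F)$ is obtained by applying $s$ to the matrix entries. We have $A\epsilon_a=\epsilon_{s(a)}A$. The lifting property of the Bruhat order gives $AT_{ab}=T_{s(a)s(b)}A$ for $(a,b)\neq s$. Hence $\Lambda_a$ commutes with $s^L$ for $a\not\equiv j,j+1$.

We claim that $F=\Lambda_j\Lambda_{j+1}$ also commutes with $s^L$. Write $\epsilon=\epsilon_j$, $\epsilon'=\epsilon_{j+1}$ and
$$\Lambda_j=g+C+Y,\qquad\Lambda_{j+1}=g'+Y',$$
where $g=z_j^{\epsilon}$, $g'=z_{j+1}^{\epsilon'}$, $C=T_{j,j+1}\epsilon(1-\epsilon')$, and $Y,Y'$ collect the terms with $b\geq j+2$. Then
$$A\,s(g)=g'A,\quad A\,s(g')=gA,\quad AY=Y'A,\quad AY'=YA,$$
$$AC-CA=\epsilon-\epsilon',\qquad\epsilon Y=\epsilon'Y'=0.$$
It follows that $CY=0$ and $ACY'=\epsilon Y'$.

The image of $A$ is spanned by the $\sigma^v$ for which $\psi=v^{-1}$ satisfies $\psi(j)<\psi(j+1)$. Looking at such $v$ gives three more relations.
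\begin{enumerate}
\item[(i)] $\epsilon Y'A=Y'A=Y'\epsilon A$. A term of $Y'\sigma^v$ requires $\psi(j)<\psi(j+1)\leq k$. After the move, the position of $j$ is $\psi(j)$ or $\psi(j+1)-in$ with $i\geq1$. In both cases it is less than $\psi(j+1)$.
\item[(ii)] $\epsilon'YA=Y\epsilon'A=0$, and so $Y'YA=0$. By \eqref{cover}, a move $(j,b)$ in $Y\sigma^v$ has $k<\psi(b)<\psi(j+1)$. In particular $b\not\equiv j+1$, so $j+1$ stays in a position greater than $k$.
\item[(iii)] $YY'A=0$. Suppose that a move $(j+1,b')$ changes $\psi$ into $\psi'$ and is followed by a move $(j,b)$. As in (i), $\psi'(j)<\psi(j+1)=\psi'(b')\leq k<\psi'(b)$. Apply \eqref{cover} to the second move, with $e=j+1$ and with $e=b'$. It gives $\psi'(b)<\psi'(j+1)=\psi(b')$ and $b<b'$. These inequalities force $b\not\equiv j+1,b'$, so $\psi(b)=\psi'(b)$. Then $e=b$ violates \eqref{cover} for the first move.
\end{enumerate}
Expanding $F=gg'+(C+Yg'+gY')+(C+Y)Y'$, we find
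\begin{align*}
\mathcal G(F)={}&(\epsilon'-\epsilon+Y\epsilon'-\epsilon Y')+(AC-CA)+\big([g',Y]-[g,Y']\big)A\\
&+(ACY'-CY'A)+[Y',Y]A\\
={}&Y\epsilon'-CY'A.
\end{align*}
Both remaining terms take values in the image of $\epsilon'(1-\epsilon)$. For the first, note that a move $(j,b)$ either fixes $j+1$ or puts it to the left of the old position of $j$. The operator $A$ is injective on this image, and $A\,\mathcal G(F)=Y'\epsilon A-\epsilon Y'A=0$ by (i). This proves the claim.

The claim applies to every integer congruent to $j$. Hence $s^L\Lambda s^L=\eta\Lambda$, where $\eta=z_k/z_{k+1}$ if $j\equiv k$ and $\eta=1$ otherwise. Also $s^LE_k=\eta E_k$. Therefore the set of $v\in W$ such that $(\Lambda f)(v)=E_k(v)f(v)$ for all $f$ is stable under left multiplication by every $s_j$. It contains $1$, so it is all of $W$.
\end{proof}

\subsubsection{Removing the intervals}

Write $M_\lambda^{k,p}=M_\lambda^{c[k,p]}$, and put $M^{k,p}_\lambda=0$ for $p<0$. Note that $M_\lambda^{k,0}=0$ for $\lambda\neq0$. The next two claims adapt the reduction in \cite[\S3.2]{HL}.

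\medskip
\noindent\textbf{Claim A.} {\itshape If $M_\lambda^{k,p}\neq0$, then $\lambda$ is a $k$-Pieri degree.}

\begin{proof}
Write $\lambda=\sum d_i\alpha_i^\vee$ and $a_i=d_i-d_{i-1}$, so that $\pr{\alpha_j}\lambda=a_j-a_{j+1}$. The sequence $(a_{k+1},\ldots,a_{k+n})$ has sum zero. Suppose $a_j>a_{j+1}$ within it. By Theorem \ref{thmQC}(1), the difference is $1$ and $M^{k,p}_{\lambda-\alpha_j^\vee}\neq0$. Passing to $\lambda-\alpha_j^\vee$ exchanges $a_j$ and $a_{j+1}$.

Thus the sequence can be sorted into increasing order by exchanging neighbors that differ by $1$, and the operator stays nonzero. By Theorem \ref{thmQC}(2) at the node $k$, the largest and smallest entries then differ by at most $2$. So all entries lie in $\{0,\pm1\}$, and in the original sequence every $-1$ precedes every $1$. Denote the positions of the entries $-1$ by $l_j+1$ and those of the entries $1$ by $h_j+n$, and put $m=\min d_i\geq0$. This gives the required form.
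\end{proof}

\noindent\textbf{Claim B.} {\itshape Let $\lambda$ be a $k$-Pieri degree with $r\geq1$. Put $[h,l]=[h_r,l_r]$ and $\lambda'=\lambda-\alpha^\vee_{[h,l]}$. Then $\lambda'$ is a $(k-1)$-Pieri degree, and
$$M_\lambda^{k,p}=\up{h,l-1}\,M^{k-1,p-1}_{\lambda'}\,\dn{h,l}.$$}

\begin{proof}
The first assertion is clear, and we may assume $p\geq1$. We have $(a_h,\ldots,a_{l+1})=(1,0,\ldots,0,-1)$. Apply Theorem \ref{thmQC}(1) at $h,\ldots,k-1$ and at $l,\ldots,k+1$, and then Theorem \ref{thmQC}(2) at $k$. With $M'=M_{\lambda'}^{k-1,p-1}$, this gives
$$M_\lambda^{k,p}=\up{h,k-1}\,\dn{k+1,l}\,M'\,\up{k,l}\,\dn{h,k-1}.$$
By Theorem \ref{thmQC}(1), $M'$ commutes with $\partial_k,\ldots,\partial_l$. The braid relations give $\dn{k+1,l}\up{k,l}=\up{k,l-1}\dn{k,l}$, and the claim follows.
\end{proof}

For $p=1$ these claims determine $D_\lambda$ whenever $\lambda\notin\Z\delta^\vee$. It vanishes unless $\lambda=\alpha_{[h,l]}^\vee$ with $0\leq l-h\leq n-2$, and then
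\begin{equation}\label{Dreal}
D_\lambda=\up{h,l-1}\dn{h,l}=\up{h,l}\dn{h,l-1}.
\end{equation}

\subsubsection{Removing the null coroot}

Since $\pr{\alpha_j}{\delta^\vee}=0$ for all $j$, the operator identities of Theorem \ref{thmQC} do not lower the degree $m\delta^\vee$. Put
$$U_i=\up{i,i+n-2},\quad V_i=\dn{i,i+n-2},\qquad U=\sum_{i\in\Z/n\Z}U_i,\quad V=\sum_{i\in\Z/n\Z}V_i.$$
These are the cyclically increasing and decreasing sums of top degree in \cite{Lam}.

We have $U_i\partial_a=\partial_{a+1}U_i$ for $i\leq a\leq i+n-3$, and $U_i\partial_{i+n-2}=0$. So $U_iU_j=0$ unless $j\equiv i-1$, and likewise $V_jV_i=0$ unless $j\equiv i-1$. Therefore
\begin{equation}\label{powers}
U^m=\sum_{y\in\mathcal C_m}\partial_y,\qquad V^m=\sum_{x\in\mathcal C_m}\partial_{x^{-1}}.
\end{equation}

For $\chi=\sum b_i\alpha_i$ in the root lattice, put $e_i=b_i-b_{i-1}$, so that $\pr\chi{\alpha_i^\vee}=e_i-e_{i+1}$. Define
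$$\chi'=\sum b_i\alpha_{i-1},\qquad U^\chi=\sum e_iU_i,\qquad V^\chi=\sum e_iV_i.$$

\noindent\textbf{Claim C.} {\itshape We have $UU^{\chi'}=U^\chi U$ and $V^{\chi'}V=VV^\chi$. Moreover,
$$x_\chi U=Ux_{\chi'}+\delta U^\chi,\qquad Vx_\chi=x_{\chi'}V+\delta V^\chi.$$}

\begin{proof}
The numbers $e_i'$ attached to $\chi'$ are $e'_i=e_{i+1}$. So the first two identities follow from the vanishing of products noted above.

The element $v_i=s_{[i,i+n-2]}$ sends $\alpha_j$ to $\alpha_{j+1}$ for $i\leq j\leq i+n-3$. It sends $\alpha_{i-2}$ to $\alpha_{i-1}-\delta$, and $\alpha_{i-1}$ to $\alpha_i+\delta$. Hence $v_i\chi'=\chi+e_i\delta$. Since $x_\delta=-\delta$, equation \eqref{Leibniz} gives
$$U_ix_{\chi'}=(x_\chi-e_i\delta)U_i+\sum_{a=i}^{i+n-2}(e_a'-e'_{i-1})\,\up{i,a-1}\up{a+1,i+n-2}.$$
The operator in the last sum depends only on the unordered pair $\{a,i-1\}$ of omitted residues, while its coefficient is antisymmetric in them. These terms cancel on summing over $i$, which proves the third identity. The fourth follows by reversing all products, an operation that preserves \eqref{Leibniz} and the relations among the $\partial_i$.
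\end{proof}

\noindent\textbf{Claim D.} {\itshape For $m\geq1$ we have $\displaystyle M^{k,p}_{m\delta^\vee}=-\frac1{m\delta}\,U\,M^{k-1,p-1}_{(m-1)\delta^\vee}\,V$.}

\begin{proof}
Write $M=M^{k,p}_{m\delta^\vee}$, $M'=M^{k-1,p-1}_{(m-1)\delta^\vee}$ and $M''=M^{k-2,p-2}_{(m-2)\delta^\vee}$. Let $\chi$ be in the root lattice. We first show that
\begin{equation}\label{Mx}
[M,x_\chi]=U^\chi M'V-UM'V^\chi.
\end{equation}
Quantum multiplication by $\sigma^{c[k,p]}$ commutes with \eqref{divisor}. Hence
$$[M,x_\chi]=\sum_{\gamma\neq0}\pr\chi\gamma\,\big[D_\gamma,\,M^{k,p}_{m\delta^\vee-\gamma}\big].$$
As $\pr\chi{\delta^\vee}=0$, only the degrees $\gamma$ in \eqref{Dreal} contribute. By Claim A we may assume $\gamma=\delta^\vee-\alpha^\vee_{[h,l]}=\alpha^\vee_{[l+1,h+n-1]}$ with $h\leq k\leq l\leq h+n-2$. Then $\pr\chi\gamma=e_{l+1}-e_h$, and by Claim B,
$$E:=M^{k,p}_{m\delta^\vee-\gamma}=\up{h,l-1}M'\dn{h,l}.$$
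The $\partial_j$ with $j\in[h,l-1]$ commute with those with $j\in[l+1,h+n-2]$. By Theorem \ref{thmQC}(1), $M'$ commutes with $\partial_j$ for $j\in[k,k+n-2]$, an interval containing $[l,h+n-2]$. Using \eqref{Dreal}, we obtain
\begin{align*}
D_\gamma E&=\up{l+1,h+n-1}\,\dn{l+1,h+n-2}\,\up{h,l-1}M'\dn{h,l}=U_{l+1}M'V_h,\\
ED_\gamma&=\up{h,l-1}M'\dn{h,l}\,\up{l+1,h+n-2}\,\dn{l+1,h+n-1}=U_hM'V_{l+1}.
\end{align*}
Each unordered pair of distinct residues occurs exactly once as $\{h,l+1\}$. So $[M,x_\chi]=\sum_{i,j}(e_i-e_j)U_iM'V_j$, which is \eqref{Mx}.

We now use induction on $m$. By Claim C and \eqref{Mx},
$$[UM'V,x_\chi]=U[M',x_{\chi'}]V-\delta\,[M,x_\chi].$$
If $m=1$, then $M'$ is multiplication by a function, and the first term vanishes. If $m\geq2$, we apply \eqref{Mx} to $M'$. By Claim C and the induction hypothesis $UM''V=-(m-1)\delta M'$,
$$U[M',x_{\chi'}]V=U^\chi(UM''V)V-U(UM''V)V^\chi=-(m-1)\delta\,[M,x_\chi].$$
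In both cases $UM'V+m\delta M$ commutes with $x_\chi$ for every $\chi$ in the root lattice. These functions separate the points of $W$, because $W$ acts faithfully on that lattice. Our operator has a row-finite matrix in fixed point coordinates, so it must be multiplication by a function. It annihilates $1$, hence it is zero.
\end{proof}

\subsubsection{Proof of Theorem \ref{thmPieri}}

By Claim A we may assume that $\lambda$ is a $k$-Pieri degree. Applying Claim B $r$ times and Claim D $m$ times gives
$$M_\lambda^{k,p}=\frac1{m!\,(-\delta)^m}\ \up{h_r,l_r-1}\cdots\up{h_1,l_1-1}\ U^m\,M_0^{k-d,p-d}\,V^m\ \dn{h_1,l_1}\cdots\dn{h_r,l_r}.$$
This vanishes if $d>p$. Otherwise apply it to $\sigma^u$ and take the coefficient of $\sigma^w$. By \eqref{powers},
$$N_{c[k,p],u}^{w,\lambda}=\frac1{m!\,(-\delta)^m}\sum_{x,y}N_{c[k-d,p-d],\ u\tau_\lambda x}^{\,w\phi_\lambda y,\ 0},$$
with $x,y$ as in the statement. Proposition \ref{propclassical} completes the proof. \qed

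\subsection{Specialization to affine Grassmannians}

Let $\Delta_P=\{1,\ldots,n-1\}$. Then $G/P$ is the affine Grassmannian of $SL_n$, and there is a single quantum variable $q$.

\begin{thm}\label{thmGr}
For $p\geq0$ and $u\in W^P$, in $QH^*_T(G/P)$ we have
$$\sigma^{c[0,p]}\star\sigma^u=\sum_{d=0}^p\frac1{d!}\Big(-\frac q\delta\Big)^d\,U^d\big(\sigma^{c[-d,\,p-d]}\cdot V^d\sigma^u\big).$$
The product on the right is the classical one, given by Proposition \ref{propclassical}.
\end{thm}

\begin{proof}
For the degree $\bd=d\alpha_0^\vee+Q_P^\vee$ we have $\nu_\bd=d\delta^\vee$ and $\omega_\bd=1$. By Theorem \ref{thmQC}(1), $M^{0,p}_{d\delta^\vee}$ preserves $H_P$. So by \eqref{PW} the coefficient of $q^d$ is $M^{0,p}_{d\delta^\vee}\sigma^u$, which is computed by Claim D.
\end{proof}

For $n=2$ every Schubert class of $G/P$ is special, so Theorem \ref{thmGr} gives the entire multiplication table.

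\end{document}
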